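\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
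\theoremstyle{named}
\newtheorem*{namedtheorem}{}
\numberwithin{equation}{section}

\title[The complement of the integral Lagrangian tori]{The Gromov width of the complement of the integral Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq 4$ we show that every compact subset of $\CC^n$ can be displaced by a Hamiltonian diffeomorphism from the union of all integral product Lagrangian tori. The complement of these tori therefore has infinite Gromov width. This settles, in real dimension at least eight, the question that Hind raised for $\CC^2$. The result holds for much larger families: the areas of the circle factors may range over any closed nowhere dense set bounded away from zero, even one whose complement in the positive half-line has arbitrarily small measure. For $n\geq 5$ it also holds for every locally finite family of product tori with areas bounded away from zero. The cases $n=2$ and $n=3$ remain open.
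\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Lagrangian barrier}, in the sense of Biran \cite{Biran}, is a Lagrangian subset of a symplectic manifold whose removal lowers the \emph{Gromov width}
\[
c_G(M)=\sup\{a : B^{2n}(a)\text{ embeds symplectically into } M\},
\qquad B^{2n}(a)=\{z\in\CC^n:\pi|z|^2<a\}.
\]
A barrier has no volume, so its existence is a purely symplectic phenomenon.

Families of disjoint Lagrangian tori are of particular interest as candidates for barriers, because they occur as invariant sets of integrable and near-integrable Hamiltonian systems. A wandering domain of such a system has to avoid the invariant tori. This led Lazzarini, Marco and Sauzin \cite{LMS} to ask for the Gromov width of their complement, see also \cite[Section 4.4]{Schlenk}.

Hind \cite{Hind} took up the following model of this problem. Let $\mu=(\pi|z_1|^2,\dots,\pi|z_n|^2)$ be the standard moment map of $\CC^n$. Its fibres over $(0,\infty)^n$ are the \emph{product tori}, and
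\[
\Lcal_n=\mu^{-1}(\NN^n),\qquad \NN=\{1,2,3,\dots\},
\]
is the union of the \emph{integral} ones. Hind computes $c_G(B^4(R)\setminus\Lcal_2)$ for $R\le 5$ and for $R=6$. The largest value he obtains is the following.

\begin{theorem*}[{\cite[Theorem 1.1]{Hind}}]
$c_G(B^4(6)\setminus\Lcal_2)=4$.
\end{theorem*}

He leaves open whether $c_G(\CC^2\setminus\Lcal_2)$ is infinite, that is, whether balls of every size can avoid the integral tori. The question makes sense for all $n\geq2$. Inclusion gives $c_G(\CC^n\setminus\Lcal_n)\geq n$, and the product of Hind's embeddings with $\CC^{n-2}$ gives the lower bound $4$. In this paper we answer the question for all $n\geq4$.

\begin{namedtheorem}[Corollary \ref{cor:integral}]
Let $n\geq4$. Every compact subset of $\CC^n$ can be displaced from $\Lcal_n$ by a compactly supported Hamiltonian diffeomorphism. In particular $c_G(\CC^n\setminus\Lcal_n)=\infty$.
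\end{namedtheorem}

The proof does not need the family to be discrete. Call a closed set $E\subset[0,\infty)^n$ \emph{thin} if $E\subset C^n$ for a closed nowhere dense set $C\subset\RR$. Call it \emph{locally thin} if its intersection with every cube $[0,r]^n$ is thin. Our main result is:

\begin{namedtheorem}[Theorem \ref{thm:main}]
Let $\eps>0$ and let $E\subset[\eps,\infty)^n$ be closed. Suppose that $n\geq4$ and $E$ is thin, or that $n\geq5$ and $E$ is locally thin. Then every compact subset of $\CC^n$ can be displaced from $\mu^{-1}(E)$ by a compactly supported Hamiltonian diffeomorphism.
\end{namedtheorem}

Thin sets can have positive measure, as the families of tori in KAM theory do. For such sets the theorem takes the following form.

\begin{namedtheorem}[Corollary \ref{cor:cantor}]
Let $n\geq4$ and let $W\subset\RR$ be an open dense set containing $0$. Then the toric domain
\[
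\{z\in\CC^n:\ \pi|z_i|^2\in W\text{ for some } i\}
\]
has infinite Gromov width, however small the measure of $W$ is.
\end{namedtheorem}

We do not settle the case $n=2$, in which Hind posed the question, or the case $n=3$. For $n=3$ the method gives only $c_G(\CC^3\setminus\Lcal_3)\geq6$, see Corollary \ref{cor:three}.

We now outline the proof. It is a descending induction on the smallest area $\min_i k_i$ of the tori $\mu^{-1}(k)$ that the given compact set still meets. Each step combines two constructions.
\begin{enumerate}
\item In $\CC^{1+m}$, take a product torus with a circle factor of area $l$. We move a neighbourhood of it into the union of the region $\{\min_i\mu_i<g\}$ and a single slit in the moment image, for any $g>2l/m$. The slit may be arbitrarily narrow, and a slit of width $d$ improves the bound to $g>2(l-d)/m$. The factor $1/m$ comes from spreading one displacement evenly over $m$ coordinate planes.
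\item In $\CC^n=\CC\times\CC^{n-1}$, we lift the part of the compact set lying over such a neighbourhood far out in the first factor, and apply (1) there.
\end{enumerate}
This removes the intersections with a whole column of tori. It may create new ones, but only with tori whose smallest area is below $g$. Since $m=n-2$, we can take $g<l$ as soon as $n\geq4$.

\subsection{Relation to other work}
The closest work is \cite{Hind}. Hind's upper bounds come from holomorphic curves, and build on the work of Hind and Kerman on packings by integral tori \cite{HK}. For his lower bounds he moves finitely many tori out of a ball, after making room by isotopies of reduced spaces of circle actions. We use the same device of acting on a reduced space, in the form of Lemma \ref{lem:coupling}(3). In higher dimensions, Faisal \cite{Faisal} proves intersection theorems for integral Lagrangian tori in certain monotone toric manifolds.

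Further barriers have been found by Sackel, Song, Varolgunes and Zhu \cite{SSVZ}, Brendel and Schlenk \cite{BS}, Haim-Kislev, Hind and Ostrover \cite{HHO}, and Gathercole \cite{Gathercole}. These are rigidity results, and we do not use them.

Our tools are classical. Hamiltonians of product form, as in Lemma \ref{lem:coupling} and in the shear \eqref{eq:shear}, are the lifting step of symplectic folding, due to Lalonde and McDuff \cite{LM} and developed by Schlenk \cite{SchlenkBook}. Katok \cite{Katok} showed that a set can be rearranged symplectically, subject only to volume, if one gives up control of a part of small measure. In our construction the corresponding part is confined to prescribed slits. That symplectic embeddings can be much more flexible in high dimensions than in dimension four was discovered by Guth \cite{Guth}.

\subsection{Organization of the paper}
Section \ref{sec:review} recalls three elementary ways to construct Hamiltonian diffeomorphisms. Section \ref{sec:thin} introduces thin families of tori. Constructions (1) and (2) are carried out in Sections \ref{sec:slit} and \ref{sec:column}. In Section \ref{sec:main} we combine them to prove Theorem \ref{thm:main}, and then discuss its consequences and the low-dimensional cases.

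\subsection{Conventions}
On $\CC^n$ we use the coordinates $\mu_i=\pi|z_i|^2$ and $\theta_i=\arg(z_i)/2\pi\in\RR/\ZZ$. The standard symplectic form is $\sum_i d\mu_i\wedge d\theta_i$, and Hamilton's equations read $\dot\theta_i=\partial H/\partial\mu_i$ and $\dot\mu_i=-\partial H/\partial\theta_i$. For $\theta\in\RR/\ZZ$ we write $|\theta|$ for the distance from $\theta$ to $0$.

The moment map is denoted by $\mu$ in every dimension, and we put $L(E)=\mu^{-1}(E)$. This set is closed if $E$ is closed, and compact if $E$ is compact. The closed round disc of area $a$ is $D(a)=L([0,a])\subset\CC$.

$\Ham_c(\CC^n)$ is the group of time-one maps of compactly supported, time-dependent Hamiltonians. A set $X$ \emph{can be displaced from} a set $Y$ if $\varphi(X)\cap Y=\emptyset$ for some $\varphi\in\Ham_c(\CC^n)$.

\subsection{Statement on AI use}
This paper, including its proofs, was produced by an AI system.

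\section{Review of Hamiltonian constructions}\label{sec:review}

This section collects the standard facts on which the later constructions rest. We refer to \cite{MS} for background.

\begin{lemma}\label{lem:plane}
\leavevmode
\begin{enumerate}
\item Any two smoothly embedded closed discs of equal area in $\CC$ are related by an element of $\Ham_c(\CC)$.
\item Let $S$ be a compact subset of a simply connected domain $O\subset\CC$ of area less than $g$. Then $\psi(S)\subset\{\mu<g\}$ for some $\psi\in\Ham_c(\CC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two discs are related by a compactly supported smooth isotopy, and Moser's argument makes it area preserving. It is then Hamiltonian because $H^1_c(\CC;\RR)=0$. For (2), the Riemann mapping theorem provides a smoothly embedded closed disc in $O$ that contains $S$. By (1) it can be mapped to the round disc of the same area.
\end{proof}

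\begin{lemma}\label{lem:cutoff}
Let $H_t$ be a smooth Hamiltonian on an open set $O\subset\CC^n$. Let $X\subset O$ be a compact set on which its flow exists for $t\in[0,1]$. Then the time-one map agrees on $X$ with an element of $\Ham_c(\CC^n)$.
\end{lemma}

\begin{proof}
Multiply $H_t$ by a function that has compact support in $O$ and equals $1$ near the trace of $X$.
\end{proof}

In particular, a product of compactly supported Hamiltonian diffeomorphisms of the factors of $\CC^n$ agrees on any given compact set with an element of $\Ham_c(\CC^n)$.

\begin{definition}
Let $\beta\colon\CC^p\to[0,1]$ be smooth with compact support. Let $\psi\in\Ham_c(\CC^q)$ be given together with a generating Hamiltonian $H_t$. The \emph{coupling} $\psi^\beta\in\Ham_c(\CC^p\times\CC^q)$ is the time-one map of the Hamiltonian $(u,v)\mapsto\beta(u)H_t(v)$.
\end{definition}

We use the same notation when the two factors appear in the opposite order.

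\begin{lemma}\label{lem:coupling}
Suppose that all $H_t$ are supported in the compact set $P\subset\CC^q$.
\begin{enumerate}
\item If $\beta(u)=1$, then $\psi^\beta(u,v)=(u,\psi(v))$.
\item If $\beta(u)=0$ or $v\notin P$, then $\psi^\beta(u,v)=(u,v)$. Hence $\psi^\beta$ preserves $\supp\beta\times P$ and $\CC^p\times P$.
\item If $p=1$ and $\beta$ is a function of $\mu(u)$, then $\psi^\beta$ preserves $\mu(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hamiltonian vector field is $H_t(v)X_\beta(u)+\beta(u)X_{H_t}(v)$. A point where $\beta$ equals $0$ or $1$ is an extremum of $\beta$, so $X_\beta$ vanishes there. This gives (1) and (2). In (3) the vector field $X_\beta$ is tangent to the circles centred at the origin.
\end{proof}

\section{Thin families of tori}\label{sec:thin}

Here we define the families to which our results apply, and record the two properties of them that the proofs use.

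\begin{definition}
Let $E\subset[0,\infty)^n$ be closed. We call $E$ \emph{thin} if $E\subset C^n$ for a closed nowhere dense set $C\subset\RR$. We call $E$ \emph{locally thin} if, for all $r>0$ and all $i$, the compact set $\pr_i(E\cap[0,r]^n)\subset\RR$ is nowhere dense.
\end{definition}

A finite union of closed nowhere dense sets is nowhere dense, so this agrees with the definition in the introduction. Thin sets are locally thin. Both properties pass to closed subsets and are invariant under permutations of the coordinates.

\begin{example}\label{ex:thin}
\leavevmode
\begin{enumerate}
\item The set $\NN^n$ is thin, and $L(\NN^n)=\Lcal_n$.
\item If $W\subset\RR$ is open and dense, then $([0,\infty)\setminus W)^n$ is thin.
\item Every countable closed set is locally thin, and so is every closed set of Hausdorff dimension less than one. In both cases the projections have measure zero.
\end{enumerate}
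\end{example}

We write points of $\RR^n$ as $k=(k_1,k')$ with $k'\in\RR^{n-1}$. For a closed set $F\subset[0,\infty)^n$ and $r>0$ we put
\[
F'_r=\{k'\in\RR^{n-1}:\ (k_1,k')\in F\text{ for some } k_1\in[0,r]\}.
\]
This set is closed, since $[0,r]$ is compact.

\begin{lemma}\label{lem:thin}
Let $F\subset[0,\infty)^n$ be closed and locally thin, and let $r>0$.
\begin{enumerate}
\item For each $i$, every nonempty open interval contains a compact interval of positive length that is disjoint from $\pr_i(F\cap[0,r]^n)$.
\item Let $U\subset\RR^{n-1}$ be bounded and open, and let $B\subset U$ be compact. Then there is a compact, relatively open subset $V\subset F'_r$ with $F'_r\cap B\subset V\subset U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the projection is closed and nowhere dense.

For (2), choose $r'\geq r$ with $U\subset[-r',r']^{n-1}$. Every point of $F'_r\cap B$ lies in an open box $\prod_{i=2}^n(a_i,b_i)$ whose closure is contained in $U$. By (1) we may choose it with $a_i,b_i\notin\pr_i(F\cap[0,r']^n)$. The boundary of such a box is disjoint from $F'_r$, so the box meets $F'_r$ in a compact, relatively open set. Finitely many of these sets cover $F'_r\cap B$, and we let $V$ be their union.
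\end{proof}

\section{Squeezing through a slit}\label{sec:slit}

In this section we carry out the first construction. We work in $\CC\times\CC^m$ and number the coordinates $z_0,z_1,\dots,z_m$. It will be important that the constant $\rho$ below depends neither on the position $b$ of the slit nor on the margin $\delta$.

\begin{proposition}\label{prop:slit}
Let $m\geq1$, $l>0$, $0\le d\le l$ and $g>0$. Let $I_1,\dots,I_m\subset[g,\infty)$ be compact intervals whose lengths satisfy
\begin{equation}\label{eq:room}
\frac{2(l-d)}{m}+|I_i|<g ,
\end{equation}
and put $X=D(l)\times L(I_1\times\dots\times I_m)$. Then there is $\rho>0$ with the following property. For all $b\geq2l$ and all $\delta>0$ there is $\varphi\in\Ham_c(\CC^{1+m})$ with
\begin{equation}\label{eq:target}
\varphi(X)\subset\Bigl\{\min_{1\le i\le m}\mu_i<g\Bigr\}\ \cup\ L\bigl([b-\delta,\,b+d+\delta]\times[0,\rho]^m\bigr).
\end{equation}
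\end{proposition}

The idea is to shear $X$ so that its part above the slit misses one small cube of angles, and its part below the slit misses another. Each part can then be pushed into $\{\min_i\mu_i<g\}$ by a product of planar maps. We interpolate between the two product maps inside the slit.

\begin{proof}
By \eqref{eq:room} we can choose $\eta\in(0,l/2)$ such that $\nu=l-d+3\eta$ satisfies
\begin{equation}\label{eq:nu}
\frac{2\nu}{m}+|I_i|<g\qquad\text{for all } i.
\end{equation}
Define $f\colon(\RR/\ZZ)^m\to[0,\nu]$ by
\[
f(\theta)=\frac{\nu}{m}\sum_{i=1}^m\sin^2(\pi\theta_i),
\qquad\text{so that}\qquad
\frac{\partial f}{\partial\theta_i}=\frac{\pi\nu}{m}\sin(2\pi\theta_i).
\]
Choose $\tau\in(0,1/4)$ with $\nu\sin^2(\pi\tau)\le\eta$. If $|\theta_i|<\tau$ for all $i$, then $f(\theta)\le\eta$. If $|\theta_i-\frac12|<\tau$ for all $i$, then $f(\theta)\geq\nu-\eta$. In other words,
\begin{equation}\label{eq:cubes}
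\begin{aligned}
f(\theta)>\eta\ &\Longrightarrow\ |\theta_i|\geq\tau\ \text{ for some } i,\\
f(\theta)<\nu-\eta\ &\Longrightarrow\ |\theta_i-\tfrac12|\geq\tau\ \text{ for some } i.
\end{aligned}
\end{equation}

\emph{Step 1: the planar maps and the constant $\rho$.}
By \eqref{eq:nu} we have
\begin{equation}\label{eq:positive}
\frac{\pi\nu}{2m}<\frac{\pi}{4}\,g<\min I_i .
\end{equation}
Hence
\[
S_i=\Bigl\{(\mu_i,\theta_i):\ \dist(\mu_i,I_i)\le\frac{\pi\nu}{2m}\,|\sin(2\pi\theta_i)|\Bigr\}
\]
is a compact subset of the punctured $z_i$-plane. Its area is
\[
|I_i|+\frac{\pi\nu}{m}\int_0^1|\sin(2\pi\theta)|\,d\theta=|I_i|+\frac{2\nu}{m}<g .
\]
Put
\[
S_i^+=S_i\cap\{|\theta_i|\geq\tau\},\qquad S_i^-=S_i\cap\{|\theta_i-\tfrac12|\geq\tau\}.
\]
For small $\sigma>0$ the set
\[
\Bigl\{|\theta_i|>\frac{\tau}{2},\ \ \dist(\mu_i,I_i)<\frac{\pi\nu}{2m}\,|\sin(2\pi\theta_i)|+\sigma\Bigr\}
\]
is the region between two positive continuous graphs over an open arc, and has area less than $g$. It is therefore a simply connected domain, and it contains $S_i^+$. Its image under $z_i\mapsto-z_i$ contains $S_i^-$. Lemma \ref{lem:plane}(2) gives $\psi_i^\pm\in\Ham_c(\CC)$ with $\psi_i^\pm(S_i^\pm)\subset\{\mu_i<g\}$.

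Let $S=S_1\times\dots\times S_m$. By Lemma \ref{lem:cutoff} there are $\psi_\pm\in\Ham_c(\CC^m)$ that agree on $S$ with $\psi_1^\pm\times\dots\times\psi_m^\pm$. For $w=(z_1,\dots,z_m)\in S$ and either choice of sign we get
\begin{equation}\label{eq:window}
z_i\in S_i^\pm\text{ for some } i\quad\Longrightarrow\quad\min_{1\le i\le m}\mu_i(\psi_\pm(w))<g .
\end{equation}
Fix generating Hamiltonians for $\psi_+$ and $\psi_-$. Choose $\rho$ so large that the polydisc $P=L([0,\rho]^m)$ contains $S$ and the supports of both Hamiltonians. None of these choices involves $b$ or $\delta$.

\emph{Step 2: the shear.}
Now let $b\geq2l$ and $\delta>0$. Put $c=b+d-l-2\eta$, which is positive because $\eta<l/2$. The rectangle
\begin{equation}\label{eq:rectangle}
\bigl\{c<\mu_0<b+d-\eta,\ \ -\tfrac12<\theta_0<\tfrac12\bigr\}
\end{equation}
has area $l+\eta$. By Lemma \ref{lem:plane}(1), some $\alpha\in\Ham_c(\CC)$ maps $D(l)$ into it.

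On the open set where $z_0\notin(-\infty,0]$ and $z_1\cdots z_m\neq0$, we regard $\theta_0$ as a real number in $(-\frac12,\frac12)$. There the Hamiltonian $-\theta_0f(\theta_1,\dots,\theta_m)$ is smooth. Its flow fixes all angles and acts on the other coordinates by
\begin{equation}\label{eq:shear}
\mu_0\longmapsto\mu_0+t f(\theta),\qquad
\mu_i\longmapsto\mu_i+t\,\theta_0\,\frac{\pi\nu}{m}\sin(2\pi\theta_i)\quad(1\le i\le m).
\end{equation}
Since $f\geq0$ and $|\theta_0|<\frac12$, inequality \eqref{eq:positive} shows that the flow exists on $(\alpha\times\id)(X)$ for $t\in[0,1]$. Let $Y$ be the image at time one. By Lemma \ref{lem:cutoff} we have $Y=\varphi_0(X)$ for some $\varphi_0\in\Ham_c(\CC^{1+m})$. Formula \eqref{eq:shear} shows that $Y\subset\CC\times S$.

By \eqref{eq:rectangle} and \eqref{eq:shear}, every point of $Y$ satisfies
\[
c+f(\theta)<\mu_0<b+d-\eta+f(\theta).
\]
If $\mu_0\geq b+d$, this forces $f(\theta)>\eta$. If $\mu_0\le b$, it forces $f(\theta)<b-c=\nu-\eta$. Combining this with \eqref{eq:cubes} and \eqref{eq:window}, we obtain for all $(z_0,w)\in Y$:
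\begin{equation}\label{eq:halves}
\begin{aligned}
\mu_0\geq b+d\ &\Longrightarrow\ \min_{1\le i\le m}\mu_i(\psi_+(w))<g,\\
\mu_0\le b\ &\Longrightarrow\ \min_{1\le i\le m}\mu_i(\psi_-(w))<g .
\end{aligned}
\end{equation}

\emph{Step 3: interpolation in the slit.}
Choose $M>b+d+\delta$ with $Y\subset\{\mu_0\le M\}$. Let $\beta_\pm\colon\CC\to[0,1]$ be smooth, compactly supported functions of $\mu_0$ such that
\begin{align*}
\beta_-&=1\ \text{ for }\mu_0\le b-\delta, & \beta_-&=0\ \text{ for }\mu_0\geq b,\\
\beta_+&=1\ \text{ for } b+d+\delta\le\mu_0\le M, & \beta_+&=0\ \text{ for }\mu_0\le b+d .
\end{align*}
Put $\Psi=\psi_+^{\beta_+}\circ\psi_-^{\beta_-}$ and $\varphi=\Psi\circ\varphi_0$. By Lemma \ref{lem:coupling}, $\Psi$ preserves the function $\mu_0$ and the set $\CC\times P$.

Let $(z_0,w)\in Y$. If $\mu_0\le b-\delta$, then $\Psi(z_0,w)=(z_0,\psi_-(w))$. If $\mu_0\geq b+d+\delta$, then $\Psi(z_0,w)=(z_0,\psi_+(w))$. In both cases \eqref{eq:halves} shows that the image lies in the first set on the right of \eqref{eq:target}. In the remaining case it lies in the second set, because $w\in S\subset P$.
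\end{proof}

\section{Clearing a column}\label{sec:column}

In this section we carry out the second construction. It turns a displacement in $\CC^{n-1}$ into a way of removing intersections with a column of tori in $\CC^n=\CC\times\CC^{n-1}$. Only the end result of the displacement has to avoid the tori. The isotopy leading to it may cross them, because we perform it inside a gap of the family.

\begin{proposition}\label{prop:column}
Let $F\subset[0,\infty)^n$ be closed and locally thin. Let $U\subset\RR^{n-1}$ be bounded and open, and let $B\subset U$ be compact. Assume that
\begin{equation}\label{eq:hypothesis}
L(\overline U\cap F'_r)\ \text{ can be displaced from }\ L(F'_r)\ \text{ in }\CC^{n-1},\ \text{ for every } r>0.
\end{equation}
Then for every compact set $Q\subset\CC^n$ there is $\Phi\in\Ham_c(\CC^n)$ with
\[
\mu(\Phi(Q))\cap F\ \subset\ \bigl(\mu(Q)\cap F\bigr)\setminus(\RR\times B).
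\]
\end{proposition}

\begin{proof}
We write points of $\CC^n$ as $(z,w)\in\CC\times\CC^{n-1}$. Choose $R>0$ with $Q\subset\{\mu_1\le R\}$. By Lemma \ref{lem:plane}(1) there is $h\in\Ham_c(\CC)$ with
\begin{equation}\label{eq:h}
h(D(R))\subset\{\mu_1>R+1\}.
\end{equation}
Fix a Hamiltonian generating $h$, and choose $r>R+1$ such that it is supported in $D(r)$.

\emph{Step 1: lifting the column.}
Let $V\subset F'_r$ be as in Lemma \ref{lem:thin}(2). By \eqref{eq:hypothesis} there is $\varphi\in\Ham_c(\CC^{n-1})$ with $\varphi(L(V))\cap L(F'_r)=\emptyset$. The compact set $L(V)$ is then disjoint from the two closed sets $L(F'_r\setminus V)$ and $\varphi^{-1}(L(F'_r))$. We can therefore choose a smooth function $\beta\colon\CC^{n-1}\to[0,1]$ that equals $1$ on $L(V)$ and whose support $N$ is compact and satisfies
\begin{equation}\label{eq:N}
N\cap L(F'_r\setminus V)=\emptyset,\qquad\varphi(N)\cap L(F'_r)=\emptyset .
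\end{equation}
Let $G=h^\beta$. By Lemma \ref{lem:coupling}, $G$ preserves $D(r)\times N$ and is the identity outside this set. Moreover it restricts to $h\times\id$ on $\CC\times L(V)$. In particular
\begin{equation}\label{eq:GQ}
G(Q)\subset Q\cup\bigl(D(r)\times N\bigr)\subset\{\mu_1\le r\}.
\end{equation}

\emph{Step 2: displacing the lifted part.}
Fix a Hamiltonian generating $\varphi$, supported in a compact set $P\subset\CC^{n-1}$. Apply Lemma \ref{lem:thin}(1) to a cube containing $[0,r]\times\mu(P)$. This gives numbers $R<s_0<s_1<R+1$ such that the slab
\[
\Sigma=\{z:\ s_0\le\mu_1\le s_1\}\times P
\]
is disjoint from $L(F)$. Let $\gamma\colon\CC\to[0,1]$ be a smooth, compactly supported function of $\mu_1$ that equals $0$ for $\mu_1\le s_0$ and $1$ for $s_1\le\mu_1\le r$. Put
\[
\Psi=\varphi^\gamma,\qquad\Phi=\Psi\circ G .
\]
By Lemma \ref{lem:coupling}, $\Psi$ preserves $\mu_1$ and $\CC\times P$. Hence it preserves $\Sigma$.

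\emph{Step 3: verification.}
Let $x=(z,w)\in G(Q)$ be a point with $\Psi(x)\in L(F)$. We claim that $\Psi(x)=x$, that $x\in Q$, and that $\mu(w)\notin B$. This proves the proposition.

Suppose that $\mu_1(x)\geq s_1$. Then $x\notin Q$, so $x\in D(r)\times N$ by \eqref{eq:GQ}. Hence $\Psi(x)=(z,\varphi(w))\in D(r)\times\varphi(N)$. This set is disjoint from $L(F)$ by \eqref{eq:N}, a contradiction. Thus $\mu_1(x)<s_1$.

Next, $x\notin\Sigma$, since otherwise $\Psi(x)\in\Sigma$. So either $\mu_1(x)<s_0$ or $w\notin P$, and in both cases $\Psi(x)=x$. It follows that $x\in L(F)$, and therefore $w\in L(F'_r)$.

Suppose that $w\in L(V)$. Then $(h^{-1}(z),w)=G^{-1}(x)\in Q$, so $z\in h(D(R))$. By \eqref{eq:h} this gives $\mu_1(x)>R+1>s_1$, again a contradiction. Thus $w\in L(F'_r\setminus V)$. Since $F'_r\cap B\subset V$, we get $\mu(w)\notin B$. Finally $w\notin N$ by \eqref{eq:N}, so $x=G^{-1}(x)\in Q$.
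\end{proof}

\section{The complement of a thin family}\label{sec:main}

We now combine Propositions \ref{prop:slit} and \ref{prop:column} into one inductive step and deduce the results stated in the introduction.

\subsection{Lowering the level}

\begin{definition}
Let $E\subset[0,\infty)^n$ be closed and let $l>0$. A compact set $Q\subset\CC^n$ is \emph{$l$-clear} with respect to $E$ if $\mu(Q)\cap E\cap[l,\infty)^n=\emptyset$.
\end{definition}

Every compact set is $l$-clear for large $l$. If $E\subset[\eps,\infty)^n$ and $l\le\eps$, then an $l$-clear set is disjoint from $L(E)$.

\begin{proposition}\label{prop:descent}
Let $n\geq3$ and let $E\subset[0,\infty)^n$ be closed and locally thin. Let $l>0$, $0\le d\le l$ and
\[
g>\frac{2(l-d)}{n-2}.
\]
If $d>0$, assume that for some $b\geq2l$ no point of $E$ has a coordinate in $[b,b+d]$. Then every $l$-clear compact set is mapped to a $g$-clear set by some element of $\Ham_c(\CC^n)$.
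\end{proposition}

\begin{proof}
Put $m=n-2$ and $F=E\cap[g,\infty)^n$. Choose $\kappa>0$ with $2(l-d)/m+2\kappa<g$. Let $Q$ be $l$-clear, and consider the compact set $Z=\mu(Q)\cap F$. We claim that every $k\in Z$ has a neighbourhood $T_k\subset\RR^n$ with the following property:
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{for every compact } Q'\subset\CC^n\text{ there is }\Phi\in\Ham_c(\CC^n)\text{ with}\\
\mu(\Phi(Q'))\cap F\subset\bigl(\mu(Q')\cap F\bigr)\setminus T_k .
\end{gathered}
\end{equation}
Granting this, cover $Z$ by finitely many sets $T_k$ and apply \eqref{eq:claim} once for each of them, starting from $Q$. No application enlarges the intersection of the moment image with $F$. At the end this intersection is contained in $Z$ and disjoint from all the chosen $T_k$. It is therefore empty, as required.

To prove the claim, let $k\in Z$. As $Q$ is $l$-clear, some coordinate of $k$ is less than $l$. Permutations of the coordinates are symplectic and normalize $\Ham_c(\CC^n)$, so we may assume that $k_2<l$. Put
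\[
U=(-1,l)\times\prod_{i=3}^n(k_i-\kappa,k_i+\kappa)\subset\RR^{n-1}.
\]
Let $B\subset U$ be a compact neighbourhood of $k'=(k_2,\dots,k_n)$, and let $T_k=\RR\times B$. By Proposition \ref{prop:column} it remains to verify \eqref{eq:hypothesis}.

For $3\le i\le n$ let $J_i=[k_i-\kappa,k_i+\kappa]\cap[g,\infty)$. For every $r>0$ we have
\[
L(\overline U\cap F'_r)\subset X:=D(l)\times L(J_3\times\dots\times J_n).
\]
The $m$ intervals $J_i$ satisfy \eqref{eq:room}. Let $\rho$ be the constant that Proposition \ref{prop:slit} provides for $X$.

Fix $r>0$. There is $b\geq2l$ such that $[b,b+d]\times[0,\rho]^m$ is disjoint from $F'_r$. For $d>0$ this follows from the assumption. For $d=0$ we use Lemma \ref{lem:thin}(1) to pick $b\in(2l,3l)$ outside $\pr_2(F\cap[0,r']^n)$, where $r'=\max\{r,\rho,3l\}$. Since $F'_r$ is closed, it is also disjoint from $[b-\delta,b+d+\delta]\times[0,\rho]^m$ for some $\delta>0$. Moreover, all coordinates of all points of $F'_r$ are at least $g$. So both sets on the right of \eqref{eq:target} are disjoint from $L(F'_r)$, and Proposition \ref{prop:slit} displaces $X$ from $L(F'_r)$.
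\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\eps>0$ and let $E\subset[\eps,\infty)^n$ be closed. Suppose that one of the following holds:
\begin{enumerate}
\item $n\geq4$ and $E$ is thin;
\item $n\geq5$ and $E$ is locally thin.
\end{enumerate}
Then every compact set $Q\subset\CC^n$ can be displaced from $L(E)$.
\end{theorem}

\begin{proof}
Choose $l_0>\eps$ such that $Q$ is $l_0$-clear. It suffices to move $Q$ to a set that is $l$-clear for some $l\le\eps$.

In case (1), let $E\subset C^n$ with $C$ closed and nowhere dense. Choose $b\geq2l_0$ and $0<d\le\eps$ with $[b,b+d]\cap C=\emptyset$. For $\eps<l\le l_0$ we have $d\le l$, $b\geq2l$ and
\[
l-\frac d2>l-d\geq\frac{2(l-d)}{n-2}.
\]
Proposition \ref{prop:descent} thus turns an $l$-clear set into an $(l-d/2)$-clear set. The number $d$ is fixed, so finitely many steps suffice.

In case (2) we take $d=0$. For every $l>0$ we have $3l/4>2l/(n-2)$. Proposition \ref{prop:descent} thus turns an $l$-clear set into a $(3l/4)$-clear set, and again finitely many steps suffice.
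\end{proof}

\begin{corollary}\label{cor:integral}
Let $n\geq4$. Every compact subset of $\CC^n$ can be displaced from $\Lcal_n$. In particular $c_G(\CC^n\setminus\Lcal_n)=\infty$, and $c_G(B^{2n}(R)\setminus\Lcal_n)\to\infty$ as $R\to\infty$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main}(1) to $E=\NN^n$. For the statements on the width, take $Q$ to be a closed ball and note that its image is bounded.
\end{proof}

\begin{corollary}\label{cor:cantor}
Let $n\geq4$ and let $W\subset\RR$ be an open dense set containing $0$. Then every compact subset of $\CC^n$ is mapped into
\[
\{z\in\CC^n:\ \mu_i(z)\in W\text{ for some } i\}
\]
by some element of $\Ham_c(\CC^n)$. In particular this domain has infinite Gromov width.
\end{corollary}

\begin{proof}
The set $C=[0,\infty)\setminus W$ is closed, nowhere dense and bounded away from $0$. The domain is the complement of $L(C^n)$.
\end{proof}

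\begin{corollary}\label{cor:discrete}
Let $n\geq5$. Consider any locally finite family of product tori in $\CC^n$ whose circle factors have areas bounded away from zero. Then the complement of its union has infinite Gromov width.
\end{corollary}

\begin{proof}
The moment image of the family is closed and countable. Apply Example \ref{ex:thin}(3) and Theorem \ref{thm:main}(2).
\end{proof}

\begin{remark}
Some thinness assumption is necessary. For $E=[\eps,\infty)^n$ the complement of $L(E)$ is a union of $n$ cylinders, and its Gromov width is $n\eps$, see \cite{GH}. Corollary \ref{cor:cantor} says that slits of arbitrarily small total width in the moment image raise this value to infinity.
\end{remark}

\begin{remark}
The supports of our diffeomorphisms grow with every application of Proposition \ref{prop:column}. In Corollary \ref{cor:cantor} some growth is forced by volume as the measure of $W$ tends to zero. The results therefore do not conflict with volume bounds for complements of invariant tori in a fixed bounded region.
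\end{remark}

\subsection{Low dimensions}

For $n=3$ one step of the induction is still available.

\begin{corollary}\label{cor:three}
$c_G(\CC^3\setminus\Lcal_3)\geq6$.
\end{corollary}

\begin{proof}
Let $E=\NN^3$ and let $Q$ be the closure of $B^6(a)$ with $a<6$. Every point of $\mu(Q)$ has a coordinate less than $2$, so $Q$ is $l$-clear for $l=11/10$. Take $d=4/5$, $b=31/10$ and $g=1$. The interval $[b,b+d]$ contains no integer, $b\geq2l$, and $2(l-d)=3/5<g$. By Proposition \ref{prop:descent}, $Q$ can be moved to a $1$-clear set, which is disjoint from $\Lcal_3$.
\end{proof}

\begin{remark}
The argument goes no further for $n=3$. To clear the integral tori with smallest area $j$ we need $l>j\geq g$, while gaps between integers have $d<1$. The condition $g>2(l-d)$ then gives $j>2(j-1)$, which holds only for $j=1$. For $n=2$ no coordinate plane is left over for Proposition \ref{prop:slit}. We do not know whether $c_G(\CC^n\setminus\Lcal_n)$ is finite in either of these two cases.
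\end{remark}

\end{document}
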